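\documentclass[letterpaper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[in]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage{hyperref}

\newcommand{\OO}{\mathcal{O}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Well-Balanced Trail Orientations in Almost-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How fast can a graph be oriented so that every pair of vertices keeps half of its connectivity in each direction? Nash-Williams' strong orientation theorem [Canad.\ J.\ Math., 1960] says that such a \emph{well-balanced} orientation always exists: if $s$ and $t$ are joined by $\lambda$ edge-disjoint paths, then $\lfloor\lambda/2\rfloor$ edge-disjoint directed paths lead from $s$ to $t$. Gabow [STOC, 1994] showed how to find one in $\OO(nm^2)$ time.

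We give a randomised algorithm that runs in $m^{1+o(1)}$ time on every multigraph, however large its connectivities are. The algorithm computes an admissible odd-vertex pairing, which is a stronger object. From the pairing, any partition of the edges into trails can be given a well-balanced orientation, with every trail one-way, in linear time. This extends the linear time trail orientation algorithm of Aamand, Hjuler, Holm and Rotenberg from strong connectivity to all local edge-connectivities, at the cost of a subpolynomial factor.
\end{abstract}

\section{Introduction and motivation}

A town that makes its streets one-way will want every place to stay reachable. By Robbins' theorem \cite{Robbins} this is possible when the street graph is $2$-edge connected. Aamand, Hjuler, Holm and Rotenberg \cite{AHHR} considered streets that are trails, each to be given a single direction, and found a strongly connected orientation in linear time. But a town also cares about capacity. Two districts joined by a hundred disjoint routes should not be left with only one route in some direction.

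Let $\lambda_G(s,t)$ be the maximum number of edge-disjoint paths from $s$ to $t$. An orientation $D$ of $G$ is \emph{well-balanced} if $\lambda_D(s,t)\geq\lfloor\lambda_G(s,t)/2\rfloor$ for all ordered pairs $s\neq t$. No pair can be promised more in both directions. Nash-Williams \cite{NW} proved that every graph has such an orientation, by way of the following object. Write $d_G(X)$ for the number of edges leaving $X$, and $\hat x=2\lfloor x/2\rfloor$. A \emph{pairing} of $G$ is a perfect matching $M$, made of new edges, on the vertices of odd degree. It is \emph{admissible} if
\[
 d_G(X)-d_M(X)\geq\hat\lambda_G(s,t)\qquad\text{whenever } s\in X,\ t\notin X .
\]
Nash-Williams' pairing theorem states that an admissible pairing always exists. In this paper we find one in almost the time it takes to read the graph.

\begin{theorem}\label{thm:main}
There is a randomised algorithm that, given a multigraph with $m$ edges, runs in $m^{1+o(1)}$ time and with high probability returns an admissible pairing.
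\end{theorem}

The step from pairings to trails is a known argument; see Kir\'aly and Szigeti \cite{KS}.

\begin{corollary}\label{cor:trails}
Given a multigraph whose edges are partitioned into trails, a well-balanced orientation in which every trail is directed can be found in $m^{1+o(1)}$ time with high probability. In particular, it is $k$-arc connected if the graph is $2k$-edge connected.
\end{corollary}
\begin{proof}
Replace each trail by an edge between its ends, and add an admissible pairing $M$. All degrees are now even. An Eulerian orientation of this graph gives one of $G+M$ that respects the trails. At least $\frac12(d_G(X)+d_M(X))-d_M(X)$ edges of $G$ are directed out of any set $X$, and Menger's theorem finishes the proof.
\end{proof}

\paragraph{Earlier methods}
The proofs of the pairing theorem by Nash-Williams \cite{NW}, Mader \cite{Mader} and Frank \cite{Frank} are inductions that make one small change to the graph at a time. Gabow \cite{Gabow} used splitting-off to find a well-balanced orientation in $\OO(nm^2)$ time, which is the best published bound we know of. Guessing a pairing and checking it is not an option, as the check is co-NP-complete \cite{Horsch}. The linear time method of \cite{AHHR} rests on the cactus of $2$-edge cuts and is specific to strong connectivity.

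Flows \cite{CKL,BCP} and Gomory--Hu trees \cite{AKL,PGY} can now be computed in almost-linear time, and we use both. They do not settle the problem by themselves, because the classical inductions ask a new connectivity question after every change.

We work with a certificate that we call a \emph{weave}. It records a sequence of hypergraph splitting-off steps in the sense of B\'erczi, Chandrasekaran, Kir\'aly and Kulkarni \cite{BCKK}, who suggested that this operation might simplify the proof of Nash-Williams' theorem. The operation is closely related to the reduction lemma for element-connectivity \cite{CK,CCK}. Our way of merging weaves is in the spirit of Pym's linkage theorem \cite{Pym}. Contracting minimum cuts of even size goes back to the classical proofs. Locating small cuts with a few trees or arborescences comes from minimum cut algorithms \cite{Karger00,CLN}.

The main obstacle is that the vertices may need many different connectivities, and we cannot afford a flow computation for each value. We get around it by arranging that the deficient cuts handled together share a vertex. Their different requirements then telescope into the supplies of a single flow.

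\section{Preliminaries}

Graphs may have parallel edges. Loops and isolated vertices are discarded. To \emph{suppress} a vertex of degree two is to replace its edges by one edge. Cut functions satisfy
\begin{align}
d(X)+d(Y)&\geq d(X\cap Y)+d(X\cup Y),\label{eq:sub}\\
d(X)+d(Y)&\geq d(X\setminus Y)+d(Y\setminus X).\label{eq:pos}
\end{align}
Let $N$ be the size of the original input and $\beta=2^{\lceil\sqrt{\log N}\rceil}$. On a graph with $m$ edges, \emph{almost-linear} time means $mN^{o(1)}$. We use the following results.
\begin{itemize}
\item Integral maximum flows and minimum cost flows with polynomially bounded integer data take almost-linear time \cite{CKL,BCP}.
\item So does a \emph{Gomory--Hu tree} \cite{AKL}. This is a tree on $V(G)$ such that deleting any tree edge $uu'$ leaves the two sides of a minimum $u$--$u'$ cut of $G$.
\item So do \emph{isolating cuts} \cite{LP}. Given disjoint vertex sets $C_1,\dots,C_p$, these are disjoint sets $U_j\supseteq C_j$, each a minimum cut between $C_j$ and the union of the other given sets.
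\item If the edges of a $k$-edge connected graph are kept independently with probability $p=\min(1,c\log N/k)$, for a large constant $c$, then with high probability every cut is within $5\%$ of its expected size \cite{Karger99}.
\item A $\kappa$-arc connected digraph has $\kappa$ arc-disjoint spanning arborescences with any given root \cite{Edmonds}. They can be found in $m(\kappa\log N)^{\OO(1)}$ time \cite{BHKP}.
\item Dynamic trees maintain a forest under insertions and deletions, with the usual searches and aggregates over paths and trees, in $\OO(\log N)$ time per operation \cite{ST,AHLT}.
\end{itemize}
We also need the Lov\'asz--Cherkassky theorem. We recall the recursion of Ibaraki, Karzanov and Nagamochi \cite{IKN} to make its running time explicit.

\begin{lemma}\label{lem:multi}
Let $C_1,\dots,C_p$ be disjoint vertex sets whose isolating cuts have sizes $\lambda_j$. In almost-linear time we can find paths, each joining two different sets, such that every edge is used at most twice and $2\lambda_j$ paths end in $C_j$.
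\end{lemma}
\begin{proof}
Contract the sets to terminals. Each edge between terminals gives two paths and is set aside. For $p=2$ use a maximum flow. For $p=3$, the cut conditions hold for integral flows $f,f'$ with supplies $(\lambda_1,\lambda_3-\lambda_1,-\lambda_3)$ and $(\lambda_1,-\lambda_2,\lambda_2-\lambda_1)$. Decompose $f+f'$ and $f-f'$ into paths. For $p\geq4$, find a minimum cut between two halves of the terminals. Recurse on each side with the other side contracted to a new terminal. Both solutions use each cut edge twice, so they can be concatenated. There are $\OO(\log p)$ levels of total size $\OO(m)$ each.
\end{proof}

The paper is organised as follows. Section~\ref{sec:nw} introduces weaves and reduces pairings to them. It also gives a self-contained proof of the pairing theorem. Section~\ref{sec:lean} treats sparse subgraphs and equal demands. Section~\ref{sec:alg} computes weaves in almost-linear time.

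\section{Nash-Williams' theorem revisited}\label{sec:nw}

An \emph{instance} is a graph with a root $v_0$ and an ordered set $S=\{v_1,\dots,v_n\}$ of terminals with positive integer demands $r(v_i)$. The remaining vertices are \emph{Steiner vertices}, and they count as later than all terminals. The instance is \emph{feasible} if $\lambda(v_i,v_0)\geq r(v_i)$ for all $i$. It is \emph{sorted} if $r(v_1)\geq\dots\geq r(v_n)$.

\begin{definition}
A \emph{link at $u$} is a pair of edges incident with $u$. Given a set of links, the \emph{level-$i$ classes} are the equivalence classes of edges generated by the links at vertices later than $v_i$. A \emph{weave} consists of a set of links and, for each terminal $v_i$, a set of $r(v_i)$ edges at $v_i$ called its \emph{leads}. The leads of $v_i$ must lie in distinct level-$i$ classes, and each of these classes must contain an edge incident with one of $v_0,\dots,v_{i-1}$.
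\end{definition}

With one terminal, $r(v_1)$ edge-disjoint paths to the root give a weave: link consecutive edges. We view links as the edges of a graph on $E(G)$, and we may assume that this graph is a forest. Indeed, scanning from late vertices to early ones and dropping the links that close cycles changes no class.

\begin{observation}\label{obs:transfer}
A weave can be carried over in linear time when we add edges, subdivide edges, or contract disjoint vertex sets that avoid the root and contain at most one terminal each.
\end{observation}
\begin{proof}
Only contraction needs an argument. At a new vertex $u$, connect by links the surviving edges that were connected through links in the set contracted to $u$. Each new level-$i$ class lies in an old one. For each old lead of $v_i$, follow a chain of links in its class to an edge at an earlier vertex, and keep the surviving edges. In the new graph, stop at the first of them that meets a vertex earlier than $v_i$. The new lead is the last edge at $v_i$ up to that point.
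\end{proof}

The first key fact is that two weaves can be combined, even if they were found without regard to each other.

\begin{lemma}[Merging]\label{lem:merge}
Let $W_1$ be a weave for $v_1,\dots,v_p$, with the other terminals regarded as Steiner vertices. Let $W_2$ be a weave for $v_{p+1},\dots,v_n$ in the graph where $v_0,\dots,v_p$ are contracted to the root. Then a weave for all terminals can be found in $\OO(m\log N)$ time.
\end{lemma}
\begin{proof}
Keep the leads of both weaves. Let $L$ be the set of links of $W_1$. We modify $L$ for $i=p+1,\dots,n$ in turn. In step $i$, call an edge \emph{early} if it is incident with one of $v_0,\dots,v_{i-1}$. The conditions for $v_1,\dots,v_{i-1}$ depend only on the links at these vertices and on the partition $\Pi$ of the early edges induced by the level-$(i-1)$ classes. We preserve both.

Remove the links at $v_i$ from $L$. From now on a class is a level-$i$ class of $L$, and it is \emph{live} if it has an early edge. The following holds now and will be maintained.
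\begin{quote}
$(\ast)$ The early edges of a class lie in one part of $\Pi$. If a part of $\Pi$ meets several classes, then each of these classes has an edge at $v_i$.
\end{quote}
Suppose that a class contains two leads of $v_i$. The path of links between them has a link outside $W_2$, since $W_2$ keeps the leads apart. We \emph{separate} the leads by deleting that link. This preserves $(\ast)$, as both new classes have an edge at $v_i$. We first do this until the leads are in distinct classes.

Then we repeat the following while some lead $e$ is in a class that is not live. In $W_2$ there is a path of links, all at vertices later than $v_i$, from $e$ to an early edge. Add to $L$ the first link of this path that is missing. If it closes a cycle, delete a link of the cycle that is not in $W_2$; the classes are then unchanged. Otherwise a class that is not live has joined another class, which preserves $(\ast)$. If the new class has two leads, separate them.

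Each repetition adds a link of $W_2$ and removes none. So the loop ends with the leads in distinct live classes. Finally add links at $v_i$ to join the live classes that meet the same part of $\Pi$. By $(\ast)$ this is possible and restores $\Pi$.

Over all steps, each link of $W_2$ is added at most once. Step $i$ needs $\OO(d(v_i))$ other operations. We store the links of $L$ and of $W_2$ at unprocessed vertices in two dynamic forests. Each affected live class carries the name of its part of $\Pi$, which is inherited when it is split. In total there are $\OO(m)$ dynamic tree operations.
\end{proof}

Merging one terminal at a time shows that \emph{every feasible instance has a weave}. We now turn weaves into pairings. Call $G$ a \emph{star with centre $u$} if $\lambda(z,u)=d(z)$ for all $z\neq u$. A star gives a sorted feasible instance with root $u$, in which every other vertex $z$ is a terminal of demand $d(z)$.

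\begin{lemma}\label{lem:star}
From a weave of a star we can compute in linear time a pairing $M$ with the following properties. Put $h=d_G-d_M$, and let $z\in X\subseteq V(G)-u$. Then
\begin{enumerate}
\item[(a)] $h(X)\geq\hat d(z)$;
\item[(b)] if $z$ has a partner in $M$ that lies in $X$, then $h(X)\geq\hat d(z)+2$ or $h(X-z)\geq\hat d(z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We define graphs $G=G_n,\dots,G_0$. The vertices of $G_i$ are $v_0,\dots,v_i$ and some \emph{inner} vertices. To get $G_{i-1}$, split $v_i$ into inner vertices, one for each group of its edges connected by the links at $v_i$. Then repeatedly \emph{prune} edges at inner vertices of degree one.

Every edge at $v_j$ is a lead. It therefore starts a trail that follows the links to an earlier vertex, and no edge of this trail is pruned before $v_j$ is split. Also, distinct edges at $v_j$ are not connected through inner vertices of $G_j$. It follows that the inner vertices of every $G_j$ induce a forest, and that each tree of this forest has at most one edge to $v_j$.

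Let $M_0$ be any pairing of $G_0$. To get a pairing $M_i$ of $G_i$, add to $M_{i-1}$ a copy of every edge pruned in forming $G_{i-1}$, and reassemble $v_i$. Then \emph{shortcut} adjacent edges $xy,yw$ to $xw$, dropping loops, until a matching remains. Set $M=M_n$. The total work is linear.

Let $z=v_j$ and $i\geq j$. Let $M_i^z$ be $M_i$ with its end at $z$, if there is one, moved to the root. We claim that every $X\subseteq V(G_i)$ whose earliest vertex is $z$ satisfies
\begin{equation}\label{eq:robust}
d_{G_i}(X)-d_{M_i^z}(X)\geq d(z).
\end{equation}
For $i=j$, the set $X-z$ consists of inner vertices. A component of $X-z$ with $t$ vertices of odd degree is a tree whose vertices have degree at least two in $G_j$. So at least $t+2$ edges leave it, and at most one of these goes to $z$. Thus $d_{G_j}(X)-d(z)$ is at least the number of odd vertices in $X-z$, which is at least $d_{M_j^z}(X)$.

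For $i>j$ we use induction. A pruned edge and its copy cancel in \eqref{eq:robust}, and shortcuts do not increase any cut. No shortcut is made at $z$, because no edge at $z$ is pruned in these steps. So moving the end at $z$ commutes with the shortcuts, and the claim follows.

If $z$ is the earliest vertex of $X$, then \eqref{eq:robust} gives (a) and the first alternative of (b). Otherwise apply (a) for the earliest vertex, whose degree is at least $d(z)$, to both $X$ and $X-z$.
\end{proof}

Property (b) is what lets us cut a graph along minimum cuts of odd size.

\begin{theorem}\label{thm:reduce}
Finding an admissible pairing reduces in almost-linear time to finding weaves in stars with $\OO(m)$ edges in total.
\end{theorem}
\begin{proof}
We may assume that $G$ is connected. Take a Gomory--Hu tree, and let $\lambda_e$ be the size of the cut given by the tree edge $e$. A \emph{branch at $u$} is a component of the tree minus $u$. Form $G_u$ by contracting the branch behind each tree edge $e$ at $u$ to a vertex $z_e$. This is a star with centre $u$, and $d(z_e)=\lambda_e$. If we root the tree, then $\lambda_e$ is at most the degree in $G$ of the lower end of $e$. Hence $\sum_e\lambda_e\leq2m$. We can therefore build all the stars in $\OO(m)$ time, by tracing each edge of $G$ along its tree path.

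Apply Lemma~\ref{lem:star} to each star. For every tree edge $e$ with $\lambda_e$ odd, concatenate the pairing edges at the two copies of $z_e$. This gives a pairing $M$ of $G$ that contracts to the chosen pairing of every star. Put $h=d_G-d_M$.

Fix a tree edge $e=uu'$, let $W$ be the side containing $u'$, and put $\ell=\hat\lambda_e$. We first show that for every set $Y$,
\begin{equation}\label{eq:solid}
h(Y)\geq\min\{h(Y\setminus W),\,h(Y\cup W)\}.
\end{equation}
By induction on $|W|$, we may assume that $Y$ splits no branch at $u'$ inside $W$. By complementing, we may assume that $u'\notin Y$. Let $Y_0=Y\setminus W$ and $Y_1=Y\cap W$. Among the edges leaving $W$, let $p_i$ edges of $G$ and $\alpha_i\in\{0,1\}$ edges of $M$ have an end in $Y_i$. Put $q_i=p_i-\alpha_i$. Write $h(Y)=h_0+h_1+c$, where the three terms come from edges outside $W$, inside $W$ and leaving $W$. Then
\[
h(Y\setminus W)=h_0+q_0,\qquad h(Y\cup W)=h_0+\ell-q_0,\qquad c\geq|p_0-p_1|-|\alpha_0-\alpha_1|.
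\]
In $G_{u'}$ the set $Y_1+z_e$ has value $h_1+\ell-q_1$, so $h_1\geq q_1$ by (a). If $(\alpha_0,\alpha_1)\neq(0,1)$, then $c\geq q_0-q_1$. If $(\alpha_0,\alpha_1)=(0,1)$, then $c\geq q_0-q_1-2$ and $c\geq q_1-q_0$, while (b) gives $h_1\geq q_1+2$ or $h_1\geq\ell-q_1$. In all cases
\begin{equation}\label{eq:alt}
h_1+c\geq q_0\qquad\text{or}\qquad h_1+c\geq\ell-q_0 ,
\end{equation}
which proves \eqref{eq:solid}.

Next we show that $h(Y)\geq\ell$ if $u\in Y$ and $u'\notin Y$. By \eqref{eq:solid} we may assume that $Y$ splits no branch at $u$ or $u'$ other than the two sides of $e$. In $G_u$, property (a) gives $h_0+q_0\geq\ell$. So the first alternative of \eqref{eq:alt} yields $h(Y)\geq\ell$, and we are done unless $h_1+c\geq\ell-q_0$ and $h_1\geq\ell-q_1$. The same argument with $u,u'$ exchanged and $Y$ complemented shows that we are done unless $h_0\geq q_0$. But then $h(Y)\geq q_0+(\ell-q_0)=\ell$.

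Finally, a set separating $s$ and $t$ separates the ends of some edge $e$ on their tree path, and $\lambda_e\geq\lambda_G(s,t)$. Thus $M$ is admissible.
\end{proof}

\section{Sparse subgraphs and equal demands}\label{sec:lean}

From now on, vertex sets avoid the root unless we say otherwise. The \emph{trace} of $X$ is $X\cap S$, and its \emph{top} is its earliest terminal. We let $R(X)$ be the demand of the top, or $0$ if the trace is empty. A set is \emph{violated} in $H$ if $d_H(X)<R(X)$. In a sorted instance $R(X)$ is the largest demand in $X$, and feasibility means that no set is violated.

Call a subgraph \emph{lean} if its Steiner vertices induce a forest and none of them has degree one. Its edges then fall into \emph{trees}, whose inner vertices are Steiner vertices and whose leaves are edge ends at terminals or at the root. A tree may be a single edge. It \emph{crosses} $Y\subseteq S$ if it has leaves both in and outside $Y$.

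\begin{lemma}\label{lem:lean}
Suppose that Steiner vertices have degree at most three. From a weave we get in linear time a lean subgraph in which every $Y\subseteq S$ is crossed by at least $R(Y)$ trees, and every tree has at most one leaf at the root.
\end{lemma}
\begin{proof}
In each level-$n$ class select all edge ends at terminals, and one edge end at the root if there is one. If at least two ends are selected, connect them by a minimal tree in the class. These trees are edge-disjoint, so by the degree bound they share no Steiner vertex. Let $v_i$ be the top of $Y$. Each of the $r(v_i)$ level-$i$ classes of its leads reaches a vertex earlier than $v_i$. So each contains a level-$n$ class whose tree crosses $Y$.
\end{proof}

When the demands are equal, we are free to choose a convenient order.

\begin{lemma}\label{lem:uniform}
If $\lambda(v,v_0)\geq k$ for all $v\in U$, then in almost-linear time we can find an ordering of $U$ and a weave for these terminals with all demands equal to $k$.
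\end{lemma}
\begin{proof}
If $|U|\leq\beta$, compute a flow for each terminal and merge. Otherwise divide $U$ evenly into $\beta$ groups, and compute isolating cuts for the groups and $\{v_0\}$. For some group $U'$, the set $Z\supseteq U'$ meets at most $2m/\beta$ edges. Solve the problem for $U'$ recursively, with everything outside $Z$ contracted to the root.

A maximum flow from $U'$ to $(U\setminus U')+v_0$ saturates the cut around $Z$. It extends the edges leaving $Z$ to edge-disjoint paths. Linking along these paths gives a weave for $U'$ with only $(U\setminus U')+v_0$ contracted. Place $U'$ last, continue in the same way with $U\setminus U'$, and merge the results.

There are $\OO(\beta\log N)$ rounds. So the recursive calls have size $\OO(m/\beta)$ each and $\OO(m\log N)$ in total. The depth is $\OO(\sqrt{\log N})$, and all calls together have size $mN^{o(1)}$.
\end{proof}

We end this section with a standard uncrossing fact.

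\begin{lemma}\label{lem:tight}
In a subgraph of a sorted instance, suppose that $d(X)=R(X)$ and that no subset of $X$ is violated. If $Y$ is violated, then so is $Y\cup X$ or $Y\setminus X$. If $X\cap Y$ has no terminal, then $d(Y\setminus X)\leq d(Y)$, whether or not $Y$ is violated.
\end{lemma}
\begin{proof}
If one of $X,Y$ contains the top of the other, then $R(X)+R(Y)\leq R(X\cap Y)+R(X\cup Y)$, and \eqref{eq:sub} shows that $Y\cup X$ is violated when $Y$ is. Otherwise $d(X\setminus Y)\geq R(X)=d(X)$. Then \eqref{eq:pos} gives $d(Y\setminus X)\leq d(Y)$, while $R(Y\setminus X)=R(Y)$.
\end{proof}

\section{Almost-linear time algorithm}\label{sec:alg}

We now compute a weave for any sorted feasible instance. By merging, it will be enough to treat a group of terminals that have similar demands and account for a small part of the graph. The main task is the following reduction.

\begin{lemma}\label{lem:narrow}
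Consider a sorted feasible instance with $n$ terminals. Suppose that Steiner vertices have degree at most three, and that $k\leq r(v)=d(v)\leq K$ for every terminal $v$, where $K\leq1.1k$. Then with high probability a weave can be found in almost-linear time, plus the time to find weaves for sorted feasible instances with $\OO(nK)$ edges each and $\OO(nK\log^2N)$ edges in total.
\end{lemma}

The plan is to maintain a set $B\subseteq S+v_0$ of \emph{anchors}, with $v_0\in B$, and a weave for the instance in which $B$ is contracted to the root. Initially $B=S+v_0$ and the weave is empty. Each \emph{stage} removes an $\Omega(1/\log N)$ fraction of $B-v_0$. The cuts exposed by removing one anchor are repaired with one small minimum cost flow. The next five subsections describe a stage.

\subsection{Choosing the anchors to remove}

Apply Lemma~\ref{lem:uniform} to $B-v_0$ and merge the result with the current weave, placing the anchors first. By Lemma~\ref{lem:lean} we get a lean subgraph $H_0$ with at most $nK$ edges at the root. Every nonempty $Y\subseteq S$ is crossed by at least $k$ of its trees. We now return to the original order and demands. No set that avoids $B$ is violated in $H_0$.

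For $Y\subseteq S$ and a subgraph $H$, let $c_H(Y)$ be the least $d_H(X)$ over sets $X$ with trace $Y$. Write $c_0=c_{H_0}$. These functions inherit \eqref{eq:sub} and \eqref{eq:pos}, and $c_0(Y)\geq k$ for $Y\neq\emptyset$.

\begin{lemma}\label{lem:regions}
In almost-linear time, with high probability, we can find a set $A\subseteq B-v_0$ of size $\Omega(|B-v_0|/\log N)$, and sets $Q(a)\subseteq S$ for $a\in A$ of total size $\OO(n\log N)$, with the following property. If $c_0(Y)\leq1.2k$ and $\emptyset\neq Y\cap B\subseteq A$, then $Y$ contains exactly one anchor $a$, and $Y\subseteq Q(a)$.
\end{lemma}
\begin{proof}
Replace each tree of $H_0$ by a cycle through its leaves in depth-first order. The resulting graph on $S+v_0$ is $2k$-edge connected, and at most $2c_0(Y)$ of its edges leave any $Y$. Sample its edges with probability $p=\min(1,c\log N/k)$. The sample is $\kappa$-edge connected for $\kappa=\lceil1.9pk\rceil=\OO(\log N)$. If $c_0(Y)\leq1.2k$, then at most $2.52pk\leq4\kappa/3$ sampled edges leave $Y$.

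Replace each sampled edge by two opposite arcs, and pack $\kappa$ arborescences rooted at $v_0$. At least $2\kappa/3$ of them enter such a set $Y$ exactly once, and at most $4\kappa/9$ leave it more than twice. Hence in some arborescence $T$, the set $Y$ is connected and has at most two leaving arcs.

In each arborescence $T$, call a child \emph{relevant} if its subtree contains an anchor. Call a vertex \emph{key} if it is an anchor or has at least two relevant children. For $a\in B-v_0$, let $Q_T(a)$ consist of the terminals $t$ such that the $a$--$t$ path in $T$ has at most seven key vertices, each with at most five relevant children. Every $t$ lies in $\OO(1)$ of these sets, because its paths to anchors branch only at key vertices. The sets can thus be listed in $\OO(n)$ time. Put $Q(a)=\bigcup_TQ_T(a)$.

Say that anchors $a,a'$ \emph{conflict} if $a'\in Q(a)$ or $a\in Q(a')$, or if they are consecutive among the anchors in the preorder of some $T$. There are $\OO(|B|\log N)$ conflicts. So we can greedily choose a conflict-free set $A\subseteq B-v_0$ of the required size.

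Let $Y$ be as in the statement, and choose $T$ as above. Then $Y$ is a union of at most three intervals of the preorder, and each holds at most one anchor. Consider the subtree formed by the vertices of $Y$ that are ancestors of anchors or anchors themselves, together with their relevant children. Each of its leaves is an anchor in $Y$ or the head of an arc leaving $Y$, so there are at most five leaves. Hence $Y$ has at most $3+4$ key vertices, each with at most five relevant children. Thus $Y\subseteq Q(a)$ for every anchor $a\in Y$. As $A$ has no conflicts, there is only one such anchor.
\end{proof}

Call $Y\subseteq S$ \emph{bad} if $Y\cap B\subseteq A$ and $c_0(Y)<R(Y)$. A bad set must contain an anchor. By the lemma it contains exactly one, say $a$, and it lies in $Q(a)$. We then call it \emph{$a$-bad}.

\begin{lemma}\label{lem:chain}
Bad sets with different anchors are disjoint. If $Y$ and $Y'$ are $a$-bad and the top of $Y$ is earlier than the top of $Y'$, then $Y$ contains the top of $Y'$.
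\end{lemma}
\begin{proof}
If two bad sets intersect, then \eqref{eq:sub} shows that their union has $c_0$-value less than $2K-k\leq1.2k$. So the union has only one anchor.

If the second claim fails, then $Y\setminus Y'$ and $Y'\setminus Y$ have the same tops as $Y$ and $Y'$. Both avoid $B$. Now \eqref{eq:pos} gives $c_0(Y)+c_0(Y')\geq R(Y)+R(Y')$, a contradiction.
\end{proof}

Let $C(a)=\{w_1,\dots,w_t\}$ be the set of tops of $a$-bad sets, listed in order. Define supplies
\[
\mu_a(w_i)=r(w_i)-r(w_{i+1})\quad(i<t),\qquad\mu_a(w_t)=r(w_t),
\]
and put $\mu_a=0$ elsewhere. By Lemma~\ref{lem:chain}, an $a$-bad set with top $w_i$ contains $w_i,\dots,w_t$. Therefore
\begin{equation}\label{eq:mu}
\mu_a(X)\leq R(X)\text{ for all }X,\quad\text{with equality if the trace of $X$ is $a$-bad.}
\end{equation}
So a single flow with supplies $\mu_a$ takes care of all $a$-bad sets.

\subsection{Working near one anchor}

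The work for one anchor must be done on a small graph. Let $H$ be a lean subgraph stored in dynamic trees, and let $Q\subseteq S$. Contract $(S+v_0)\setminus Q$ to a sink $\sigma$. Mark a set of $b$ Steiner vertices that includes all Steiner neighbours of $Q$. We \emph{compress} $H$ as follows.

Let $P$ be the union of the marked vertices and the paths between them in the forest of Steiner vertices. Contract all Steiner vertices outside $P$ into $\sigma$. Split $P$ into paths at its marked vertices and its branching vertices. If at least two interior vertices of such a path have an edge to $\sigma$, contract the whole interior into $\sigma$. Finally suppress the unmarked Steiner vertices of degree two.

The result has $\OO(b+K|Q|)$ edges, and it can be built with that many dynamic tree operations. We find where each marked vertex meets the part of $P$ built so far, and we count and locate the vertices of degree three on each path.

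Every cut of the compressed graph is a cut of $H$ of the same size. Conversely, for each $X\not\ni\sigma$ in $H$, some set in the compressed graph has the same terminals and marked vertices, and no larger cut. This holds because $H$ has no Steiner leaf, so every subtree hanging off $P$ contains a path to $\sigma$. Two such subtrees on a path give its two ends edge-disjoint routes to $\sigma$.

\begin{lemma}
All the sets $C(a)$ can be found in almost-linear time.
\end{lemma}
\begin{proof}
Compress $H_0$ with $Q=Q(a)\setminus(B-a)$, marking only the neighbours of $Q$. Then $C(a)$ is the set of tops of violated sets in a graph with $\OO(K|Q(a)|)$ edges. We find the members of $C(a)$ in an interval of the terminal order recursively. We maintain that each of them is the top of a violated set in the current contraction of this graph.

Split the interval into an earlier and a later half, the later one being nonempty. Temporarily contract all terminals before the later half into the sink. With a Gomory--Hu tree, find the first terminal $v$ of the later half whose minimum cut $Z$ from the sink is smaller than $r(v)$. If there is none, recurse on the earlier half. Otherwise $v$ is the top of $Z$, and it is the first member of $C(a)$ in the later half. Report it.

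Let $Y$ be a violated set whose top $w\neq v$ is in the interval. If $w$ is earlier than $v$, then $v\in Y$ by Lemma~\ref{lem:chain}. Hence $d(Y\cap Z)\geq d(Z)$, and $Y\cup Z$ is violated with top $w$. If $w$ is later than $v$, then $w\in Z$ and $d(Y\cup Z)\geq d(Z)$. Hence $Y\cap Z$ is violated with top $w$. So we recurse on the earlier half with $Z$ contracted to a Steiner vertex, and on the part after $v$ with the complement of $Z$ contracted to the sink.

The two calls share fewer than $K$ edges, which we charge to $v$. Each of the $\OO(\log N)$ levels therefore has size $\OO(K|Q(a)|)$.
\end{proof}

Anchors with $C(a)=\emptyset$ need no repair, and we skip them below. For the others put
\[
Q'(a)=Q(a)\setminus\Bigl((B-a)\cup\bigcup_{a'\neq a}C(a')\Bigr),\qquad \sigma_a=(S+v_0)\setminus Q'(a).
\]
By Lemma~\ref{lem:chain}, every $a$-bad set lies in $Q'(a)$.

\begin{lemma}\label{lem:supply}
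In almost-linear time we can find subgraphs $G_a$ of total size $\OO(m)$ such that $G_a$ carries a flow with supplies $\mu_a$ to the sink set $\sigma_a$.
\end{lemma}
\begin{proof}
Compute isolating cuts and the paths of Lemma~\ref{lem:multi} for the disjoint sets $C(a)$ and $B\setminus A$. Let $U_a$ be the isolating cut of $C(a)$. Let $G_a$ consist of $G[U_a]$ and the paths ending in $C(a)$.

By \eqref{eq:mu} and feasibility, the supplies can be routed inside $U_a$ to the edges leaving it. Each such edge lies on two of the paths from $C(a)$, and these paths do not return to $U_a$. Their outer parts, with half a unit on each, carry the flow on to $\sigma_a$.
\end{proof}

\subsection{Repairing one anchor}

Starting with $H=H_0$, we process the anchors of $A$ one at a time. A bad set is \emph{pending} if its anchor has not been processed. We maintain three invariants.
\begin{enumerate}
\item[(i)] $H$ is lean.
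\item[(ii)] Every violated set of $H$ that avoids $B\setminus A$ has a pending bad set as its trace.
\item[(iii)] $c_H(Y)\geq c_0(Y)$ whenever $Y$ is a union of pending bad sets.
\end{enumerate}

To process $a$, compress $H$ with $Q=Q'(a)$, marking also the Steiner vertices of $G_a$. Add the edges of $G_a$ that are not in $H$. By a minimum cost flow, find an integral flow $f$ with supplies $\mu_a$ that uses as few added edges as possible. Let $F$ be the set of added edges that it uses, and let $H^+=H+F$. By \eqref{eq:mu} and (ii), invariant (ii) holds for $H^+$ with $a$ counted as processed. In particular, no set avoiding $\sigma_a$ is violated in $H^+$. If $F=\emptyset$, we are done with $a$.

Otherwise $H^+$ need not be lean, and we must restore this. We continue to work in the compressed graph.

\begin{lemma}\label{lem:inside}
In time linear in the size of the compressed graph, we can find a set $X$ and a subgraph $H^-\subseteq H^+$ such that
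\begin{enumerate}
\item[(a)] $X$ contains an end of every edge of $F$, its trace is $a$-bad, and $d_{H^+}(X)=R(X)$;
\item[(b)] no subset of $X$ is violated in $H^-$;
\item[(c)] only $\OO(K|X\cap S|)$ Steiner vertices of $X$ have degree three in $H^-$, and none has degree one.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a set $Y\not\ni\sigma_a$ \emph{saturated} if $d_{H^+}(Y)=\mu_a(Y)$. This means that no arc leaves $Y$ in the residual graph of $f$ in $H^+$. Since $\mu_a(Y)\leq R(Y)\leq d_{H^+}(Y)$, a saturated set also has $d_{H^+}(Y)=R(Y)$. By the minimality of $F$, each edge of $F$ carries flow out of some saturated set.

Order the strong components $Z_1,Z_2,\dots$ of the residual graph so that arcs between components point backwards, and so that the components that can reach $\sigma_a$ come last. Each prefix $X_i=Z_1\cup\dots\cup Z_i$ that stops before those components is saturated. Let $X$ be the shortest prefix that contains the tail, in the direction of $f$, of every edge of $F$. It is saturated, and some edge of $F$ leaves it. Hence it is violated in $H$, and (ii) gives (a).

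Obtain $H^-$ by deleting the edges without flow inside each $Z_i\subseteq X$ that has no terminal. We show by induction that no subset of a prefix $X_i\subseteq X$ is violated in $H^-$. By Lemma~\ref{lem:tight}, applied to $X_{i-1}$, it suffices to check sets $Y\subseteq X_i$ that contain or avoid $X_{i-1}$. If $Z_i$ has a terminal, no deleted edge leaves $Y$. If $Z_i$ has none, then either $R(Y)=0$, or $R(Y)=R(X_i)=\mu_a(Y)$. In the last case $f$ shows that $d_{H^-}(Y)\geq R(Y)$. This proves (b).

In a component without terminals only flow edges remain, so its vertices have degree zero or two. In the other components no degree changes. Edges of $F$ join different components, so the Steiner vertices of such a $Z_i$ induce a forest. At most $K|Z_i\cap S|$ edges join this forest to terminals of $Z_i$. At most $d(X_{i-1})+d(X_i)\leq2K$ edges leave $Z_i$. Their sum bounds the number of vertices of degree three in the forest, which gives (c).
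\end{proof}

In $H^-$, contract everything outside $X$ to the root and suppress Steiner vertices of degree two. This is a sorted feasible instance with $\OO(K|X\cap S|)$ edges. Find a weave for it by a recursive call, and apply Lemma~\ref{lem:lean}. Let $H'$ be $H^+$ with the edges meeting $X$ replaced by the resulting lean subgraph. We continue with $H'$ in place of $H$.

\subsection{The repairs do not interfere}

\begin{lemma}
The graph $H'$ satisfies (i)--(iii) with $a$ counted as processed.
\end{lemma}
\begin{proof}
No subset of $X$ is violated in $H'$. In particular all $R(X)$ edges leaving $X$ are kept. So Lemma~\ref{lem:tight} applies to $X$ in $H'$. Also, a set that contains or avoids $X$ has the same cut in $H'$ as in $H^+$, and hence at least its cut in $H$.

(i) The edges outside $X$ are those of $H$. Each new tree inside $X$ has at most one edge leaving $X$. So there is no cycle of Steiner vertices. Outside $X$ the degrees are those of $H^+$, which has no Steiner leaf.

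(iii) Pending bad sets are disjoint from the trace of $X$. If the trace of $Y$ is a union of them, then Lemma~\ref{lem:tight} gives $d_{H'}(Y)\geq d_{H'}(Y\setminus X)\geq d_H(Y\setminus X)$.

(ii) Let $Y$ avoid $B\setminus A$ and be violated in $H'$. Then $Y\cup X$ or $Y\setminus X$ is violated in $H'$, and so in $H^+$. The first is impossible, as $Y\cup X$ contains $a$ and $H^+$ satisfies (ii). So the trace of $Y\setminus X$ is a pending bad set. It remains to show that $X\cap Y$ has no terminal. If it had one, then $d_{H'}(X\cap Y)\geq k$, and
\[
d_H(X\cup Y)\leq d_{H'}(X\cup Y)\leq d_{H'}(X)+d_{H'}(Y)-k<2K-k\leq1.2k .
\]
The trace of $X\cup Y$ is the union of two bad sets with different anchors, both pending before this step. By (iii) for $H$, its $c_0$-value is below $1.2k$. This contradicts Lemma~\ref{lem:regions}.
\end{proof}

\subsection{Finishing a stage}

\begin{proof}[Proof of Lemma~\ref{lem:narrow}]
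When all of $A$ has been processed, no set avoiding $B\setminus A$ is violated in $H$. The graph $H$ is lean, and each repair added at most $K$ edges at the root. So after suppressing Steiner vertices of degree two it has $\OO(nK)$ edges. Contract $B\setminus A$ to the root and find a weave by one more recursive call. By Observation~\ref{obs:transfer}, this gives the weave needed for the new anchor set $B\setminus A$.

The compressed graphs of a stage have total size $\OO(m+nK\log N)=\OO(m\log N)$. Deleting a compressed edge from $H$ may delete a long path, but we charge this to the insertions, of which there are $\OO(m)$. So the stage takes almost-linear time apart from its recursive calls. The traces of the sets $X$ are disjoint, so these calls have $\OO(nK)$ edges in total. After $\OO(\log^2N)$ stages we reach $B=\{v_0\}$.
\end{proof}

\subsection{The recursion}

\begin{theorem}\label{thm:weave}
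With high probability, a weave for a sorted feasible instance can be found in almost-linear time.
\end{theorem}
\begin{proof}
We first put the instance in the form required by Lemma~\ref{lem:narrow}. A Bene\v{s} network \cite{Benes} with at least $p$ inputs has $\OO(p\log p)$ edges and degrees at most four. It routes any bijection from inputs to outputs on edge-disjoint paths. If we join its outputs in pairs, it can connect any disjoint pairs of inputs.

Replace each vertex $v\neq v_0$ by such a network of Steiner vertices, and attach the edges of $v$ to distinct inputs. If $v$ is a terminal, add a new terminal in its place, joined to $r(v)$ further inputs. Then replace each Steiner vertex of degree four by a $4$-cycle with one edge at each corner; this lowers no minimum cut. The new graph has $\OO(m\log N)$ edges. Each terminal $v$ has degree $r(v)$, and has $r(v)$ edge-disjoint paths to the root that avoid the other terminals. The algorithm now proceeds as follows.
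\begin{enumerate}
\item Divide the terminals into $\OO(\beta+\log N)$ consecutive groups. Each group is a single terminal, or has total demand at most $m/\beta$ and demands within a factor $1.1$ of each other. This is possible because the total demand is at most $2m$.
\item For each group, contract the earlier terminals to the root and delete the later ones. Find a weave by a maximum flow if the group is a single terminal, and by Lemma~\ref{lem:narrow} otherwise.
\item Merge these weaves in order by Lemma~\ref{lem:merge}.
\item Contract each network, together with its terminal, back to one vertex (Observation~\ref{obs:transfer}).
\end{enumerate}

Apart from recursive calls this takes almost-linear time. The recursive calls have $\OO(m/\beta)$ edges each and $\OO(m\log^2N)$ edges in total. The depth of the recursion is therefore $\OO(\sqrt{\log N})$, and all instances together have
\[
m\cdot(\log N)^{\OO(\sqrt{\log N})}=mN^{o(1)}
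\]
edges. There are polynomially many randomised steps, so with high probability all of them succeed. We stop any run that exceeds the time bound.
\end{proof}

Theorem~\ref{thm:main} follows from Theorems~\ref{thm:reduce} and~\ref{thm:weave}.

\section{Open problems}

We close with two questions.

The first concerns the subpolynomial factor. Our recursion loses a factor $2^{\OO(\sqrt{\log N}\log\log N)}$ on top of the time for flows and cuts. Do polylogarithmically many flow computations suffice? And can a well-balanced orientation be found in linear time, as a strongly connected one can?

The second concerns randomness. We use it only in Lemma~\ref{lem:regions}, to find a few arborescences that locate all the small cuts. A deterministic version of that lemma would make the whole algorithm deterministic. The deterministic guide trees of \cite{PGY} come close, but we need the small side of each cut to be connected in one of the trees, and they do not promise this.

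\end{document}
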